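\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\hK}{\widehat{K}}
\newcommand{\hZ}{\widehat{Z}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\lc}{lc}
\DeclareMathOperator{\gr}{gr}

\title{The Skein Algebra is Self-Dual, and Frobenius at Smooth Characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

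\begin{abstract}
Let $K_N(F)$ be the Kauffman bracket skein algebra of a finite type surface $F$, closed or not, at a primitive $2N$th root of unity with $N\geq 3$ odd, and let $\chi(F)$ be its central subalgebra of $SL_2\C$-characters. We prove that an explicit symmetric form identifies $K_N(F)$ with its dual over $\chi(F)$, with no localization. We prove that the specialization of $K_N(F)$ at a character is a Frobenius algebra if and only if the character is a smooth point of the character variety, or $F$ is closed of genus two and the character is not central. It follows that the Azumaya locus of a closed surface of genus at least three is exactly the smooth locus. This was conjectured by L\^e and Yu, and it contradicts a theorem of Karuo and Korinman, to which we also give a direct counterexample.
\end{abstract}

\maketitle

\section{Introduction}

Skein algebras at roots of unity supply a finite dimensional algebra for each $SL_2\C$-character of a surface group. To use these algebras in a field theory one has to know which of them are Frobenius. Abdiel and Frohman \cite{AF2} proved that the generic one is: if $F$ is noncompact, the skein algebra $K_N(F)$ becomes a symmetric Frobenius algebra once the nonzero elements of the character ring $\chi(F)$ are inverted. Frohman, Kania-Bartoszynska and L\^e \cite{FKL2} extended this to closed surfaces and to all roots of unity. In this paper we remove the localization, and we decide at every character whether the specialized algebra is Frobenius.

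Throughout, $F=F_{g,p}$ is a closed connected oriented surface of genus $g$ with $p\geq0$ points removed, and $\partial_1,\ldots,\partial_p$ are the curves around the punctures. The variable in the skein relation is a primitive $2N$th root of unity $\zeta$, with $N\geq3$ odd.

The normalized trace $\Tr$ of \cite{AF2} degenerates where a peripheral curve has trace $\pm2$; see \cite{AF1} for the annulus. We use another form $\lambda:K_N(F)\to\chi(F)$. It takes the reduced trace of a skein and then extracts the coefficient of $\prod_i\partial_i^{N-1}$. It satisfies $\lambda(ab)=\lambda(ba)$, and it equals $\Tr$ when $F$ is closed. We prove in Theorems \ref{open} and \ref{closed} that, for every $F$,
\begin{equation}\label{dual}
K_N(F)\longrightarrow \Hom_{\chi(F)}(K_N(F),\chi(F)),\qquad a\longmapsto \lambda(a\,\cdot\,),
\end{equation}
is an isomorphism of bimodules. We say that $K_N(F)$ is {\bf self-dual}. For noncompact $F$ this holds over $\Z[\zeta]$, and at every root of unity. Localizing recovers the theorem of \cite{AF2}.

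Self-duality does not pass to every specialization, because $K_N(F)$ need not be projective over $\chi(F)$. Define the {\bf exceptional set} $\E(F)$ in the character variety to be
\begin{itemize}
\item the reducible characters, if $p\geq1$ and $2g+p\geq4$, or if $p=0$ and $g\geq3$;
\item the central characters, if $p=0$ and $g\in\{1,2\}$;
\item empty, in all other cases.
\end{itemize}
This is the singular locus of the character variety, except in the closed genus two case, where it is smaller. Our main result, Theorem \ref{main}, says that \emph{the specialization $K_N(F)_\phi$ is a Frobenius algebra if and only if $\phi\notin\E(F)$}. Off $\E(F)$ the form $\lambda$ makes it symmetric, and on $\E(F)$ it has no Frobenius form at all. We also find exactly where $\Tr$ is nondegenerate, which identifies the subvariety left undetermined in the last corollary of \cite{AF2}.

The closest earlier results concern the Azumaya locus. Ganev, Jordan and Safronov \cite{GJS} proved that for closed surfaces it contains the smooth locus. This was extended in \cite{FKL3} to the smooth points of the slices obtained by fixing the peripheral traces, and Yu \cite{Y} determined the locus for $F_{1,1}$ and $F_{0,4}$. L\^e and Yu \cite{LY} conjectured that for closed surfaces it equals the smooth locus. Karuo and Korinman \cite{KK} state on the contrary that it consists of all noncentral characters, in every genus. We find that their statement holds in genus two and fails in every genus $g\geq3$, where the conjecture is true (Corollary \ref{azumaya}). Remark \ref{counter} gives a short counterexample to their statement that is independent of our main argument.

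The proof of self-duality uses the leading terms of \cite{AF2}, and is modelled on duality for semigroup rings. For comparable results on other quantum algebras, which are free over a central subalgebra, see \cite{BGS}. To show that a specialization is not Frobenius we use an idempotent of rank one, built from a pants decomposition. It turns a Frobenius form into a module that is free over the completed character ring. Such a module can be restricted to a retract of the surface, where its existence contradicts that of a small representation.

By Barrett's isomorphism \cite{Ba}, all our results also hold when $\zeta$ has odd order $N$. When the order of $\zeta$ is divisible by four we prove only the self-duality for noncompact surfaces.

\section{Preliminaries}

\subsection{The skein algebra and threading}

Coefficients are complex unless we say otherwise, and we abbreviate $K=K_N(F)$ and $\chi=\chi(F)$. A {\bf simple diagram} is a system of disjoint simple closed curves, none bounding a disk. Their isotopy classes form a basis of $K$. Let $T_k$ be the polynomial with $T_k(u+u^{-1})=u^k+u^{-k}$. If $\alpha$ consists of $k_i\geq1$ parallel copies of pairwise nonisotopic curves $S_i$, put $T(\alpha)=\prod_iT_{k_i}(S_i)$. The $T(\alpha)$ form a second basis.

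The skeins $T(\alpha^N)$ span the central subalgebra $\chi$ \cite{BW1}. It is the coordinate ring of the character variety $X=X(F)$, with $T_N(S)$ corresponding to minus the trace of the holonomy along $S$ \cite{Bu,PS}.

For the sphere and the plane $K=\chi=\C$. For the annulus $K=\C[x]$, $\chi=\C[T_N(x)]$, and $\lambda$ is the coefficient of $x^{N-1}$. Self-duality and Theorem \ref{main} are clear in these cases, and we exclude them from now on. A {\bf pants decomposition} is a maximal family $S_1,\ldots,S_\kappa$ of disjoint, pairwise nonisotopic, nontrivial and nonperipheral curves. Thus $\kappa=3g-3+p$, except that $\kappa=1$ for the torus. Put $D=N^\kappa$.

\subsection{Three forms}

\begin{theorem}[\cite{FKL1,FKL2}]\label{center}
The algebra $K$ is a domain and a finitely generated $\chi$-module. Its center $Z$ is spanned by those $T(\alpha)$ in which every nonperipheral curve has multiplicity divisible by $N$. Over the fraction field of $Z$, $K$ becomes a central division algebra of dimension $D^2$. Its reduced trace $\tr$, normalized by $\tr(1)=1$, fixes the central $T(\alpha)$ and kills the others.
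\end{theorem}

Hence $Z\cong\chi[x_1,\ldots,x_p]/(T_N(x_i)-T_N(\partial_i))$ is free over $\chi$, with basis $\prod_i\partial_i^{j_i}$, $0\leq j_i<N$. The rank of $K$ over $\chi$ is $N^pD^2=N^{\dim X}$. Let $\res:Z\to\chi$ be the coefficient of $\prod_i\partial_i^{N-1}$, and define
\[\lambda=\res\circ\tr:K\to\chi.\]
This map is $\chi$-linear and $\lambda(ab)=\lambda(ba)$. Therefore \eqref{dual} is a map of $K$-bimodules.

The {\bf normalized trace} $\Tr(a)$ is the trace of left multiplication by $a$ over the fraction field of $\chi$, divided by the rank. It fixes the $T(\alpha)$ that lie in $\chi$ and kills the others \cite{AF2,FKL2}. For a monic polynomial $h$ of degree $N$, Euler's formula says that the trace of $b$ on $\chi[x]/(h)$ is the coefficient of $x^{N-1}$ in the reduction of $h'b$. Consequently
\begin{equation}\label{euler}
\Tr(a)=\lambda(\Delta a),\qquad \Delta=N^{-p}\prod_iT_N'(\partial_i).
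\end{equation}

\subsection{Specializing at a place}

A {\bf place} is a point $\phi\in X$, that is, a homomorphism $\chi\to\C$. The {\bf specialization} at $\phi$ is $K_\phi=K\otimes_\chi\C$. A finite dimensional algebra is {\bf Frobenius} if it has a linear form $\ell$ for which $\ell(ab)$ is a nondegenerate pairing. A place is {\bf reducible} if it is the character of $\rho\oplus\rho^{-1}$ for some $\rho:H_1(F;\Z)\to\C^*$, and {\bf central} if $\rho$ takes values in $\{\pm1\}$. Irreducible characters are smooth points of $X$.

Let $R$ be the completion of $\chi$ at $\phi$, and put $\hK=K\otimes_\chi R$ and $\hZ=Z\otimes_\chi R$. The ring $R$ is reduced, so its total ring of fractions $Q$ is a product of fields. The algebra $\hK$ embeds in $\hK\otimes_RQ$, which is a product of central simple algebras of degree $D$ over the fields making up $\hZ\otimes_RQ$. We say that $K$ is {\bf free at} $\phi$ if $\hK$ is a free $R$-module, or equivalently if $\dim K_\phi=N^{\dim X}$.

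The polynomial $T_N(x)-c$ has a multiple root exactly when $c=\pm2$. We call $\phi$ {\bf unramified} if $\phi(T_N(\partial_i))\neq\pm2$ for all $i$. This holds exactly when $\Delta$ is a unit of $\hZ$.

\begin{lemma}\label{separable}
If $K$ is free at $\phi$ and $\Tr$ induces a nondegenerate pairing on $K_\phi$, then $K_\phi$ is a product of $N^p$ copies of $M_D(\C)$.
\end{lemma}

\begin{proof}
By freeness, $\Tr$ induces a multiple of the trace of the regular representation of $K_\phi$. So $K_\phi$ is semisimple and $\hK$ is separable over $R$. By \cite{AG}, its center $\hZ$ is separable over $R$, hence a product of $N^p$ copies of $R$, and $\hK$ is Azumaya over $\hZ$. Its degree over each factor is $D$.
\end{proof}

\subsection{Closed surfaces}

We need three known facts.

\begin{theorem}\label{known}
Let $F$ be closed.
\begin{enumerate}
\item If $g\geq2$ and $\phi$ is irreducible, then $K_\phi\cong M_D(\C)$.
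\item If $g\geq2$, the algebras $K_\phi$ with $\phi$ reducible and noncentral are all isomorphic.
\item If $g\in\{1,2\}$ and $\phi$ is central, then $K_\phi$ has a nonzero module of dimension less than $D$.
\end{enumerate}
\end{theorem}

The first is proved in \cite{GJS,FKL3}. The second holds because $K$ is a Poisson order \cite{GJS}, the fibers of a Poisson order are constant along symplectic leaves \cite{BG}, and these characters form one leaf; see \cite[\S1.1]{KK} for a summary. For the third, the Witten--Reshetikhin--Turaev representation has dimension at most $((N-1)/2)^\kappa$, and $\chi$ acts on it through the trivial character \cite{BW2}. The other central characters are reached by the automorphisms $S\mapsto(-1)^{u(S)}S$ of $K$, for $u\in H^1(F;\Z_2)$.

\section{$K_N(F)$ is self-dual when $F$ is noncompact}\label{secopen}

In this section $p\geq1$, and $\D\subset\C$ is any subring containing $\zeta$. Let $K_\D$ be the $\D$-span of the simple diagrams, and let $\chi_\D=\chi\cap K_\D$.

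\subsection{Leading terms}

Fix an ideal triangulation with edge set $C$. If a corner $\theta$ of a triangle lies between the sides $a,b$ and opposite the side $c$, put
\[c_\theta(f)=\tfrac12\bigl(f(a)+f(b)-f(c)\bigr),\qquad f\in\mathbb{R}^C.\]
In a folded triangle two of $a,b,c$ are the same edge. Let $L\subset\Z^C$ be the lattice on which all $c_\theta$ are integers, and let $\Lambda\subset L$ be the monoid on which they are all nonnegative. Geometric intersection numbers with the edges identify the simple diagrams with $\Lambda$, the set of {\bf admissible colorings}. The coloring of $\prod_i\partial_i$ is $\delta=(2,\ldots,2)$, and
\[c_\theta(\delta)=1\quad\text{for every corner }\theta.\]
Adding multiples of $N\delta$ shows that $\Lambda$ meets every coset of $NL$ in $L$.

The {\bf weight} of $f$ is $\sum_{c\in C}f(c)$. By \cite[\S3]{AF2}, the product of the diagrams with colorings $f$ and $f'$ is a power of $\zeta$ times the diagram with coloring $f+f'$, plus diagrams of lower weight. Order $L$ by weight, breaking ties lexicographically. This order respects addition and well-orders $\Lambda$. For $a\neq0$, let $\deg a$ be the largest coloring occurring in $a$, and let $\lc(a)$ be its coefficient. Then $\deg(ab)=\deg a+\deg b$, and $\lc$ is multiplicative up to powers of $\zeta$. Nonzero elements of $\chi$ have degree in $NL$.

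Write the diagram with coloring $f$ as $\alpha\prod_i\partial_i^{Nk_i+j_i}$, where $\alpha$ has no peripheral component and $0\leq j_i<N$. Put
\[b_f=T(\alpha)\prod_iT_N(\partial_i)^{k_i}\partial_i^{j_i}.\]
Since $\deg b_f=f$ and $\lc(b_f)=1$, these skeins form a basis of $K_\D$. Let $\omega=(N-1)\delta$.

\begin{lemma}\label{lead}
If $f\in\Lambda$ and $f-\omega\in NL$, then $f-\omega\in\Lambda$ and $\lambda(b_f)=b_{f-\omega}$. For all other $f\in\Lambda$, $\lambda(b_f)=0$. Hence $\lambda(K_\D)\subset\chi_\D$, and if $\deg a\in\omega+NL$ then
\[\deg\lambda(a)=\deg a-\omega,\qquad\lc(\lambda(a))=\lc(a).\]
\end{lemma}

\begin{proof}
By Theorem \ref{center}, $\lambda(b_f)=0$ unless $\alpha$ is the $N$th power of a simple diagram and every $j_i=N-1$. In that case $f-\omega\in NL$ and $\lambda(b_f)=b_{f-\omega}$. Conversely, suppose that $f-\omega\in NL$. Each $c_\theta(f)$ is nonnegative and congruent to $N-1$ modulo $N$, so it is at least $N-1$. Thus $f-\omega$ is the coloring of some $\gamma^N$, and the diagram of $f$ is $\gamma^N\prod_i\partial_i^{N-1}$, which has the required form. The last assertion follows because $f\mapsto f-\omega$ preserves the order.
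\end{proof}

\begin{lemma}\label{facet}
If $h\in L-\Lambda$, there is $f\in\Lambda$ such that $h+f-\omega$ lies in $NL$ but not in $\Lambda$.
\end{lemma}

\begin{proof}
The rational cone $\{c_\theta\geq0\text{ for all }\theta\}$ has $\delta$ in its interior. So it is cut out by those $c_\theta$ that define facets, and one of these has $c_\theta(h)<0$. Choose $v\in NL$ in the relative interior of that facet. For any corner $\theta'$, either $c_{\theta'}(v)>0$ or $c_{\theta'}$ vanishes on the facet. In the second case $c_{\theta'}=c_\theta$, since both take the value $1$ at $\delta$. Let
\[f=\omega-h+kN\delta+lv,\]
with $k\in\Z$ chosen so that $0\leq c_\theta(f)\leq N-1$, and with $l$ a large integer. Then $f\in\Lambda$ and $h+f-\omega\in NL$, while $c_\theta(h+f-\omega)\leq c_\theta(h)<0$.
\end{proof}

\subsection{The form $\lambda$ is perfect}

\begin{theorem}\label{open}
If $F$ is noncompact, then $a\mapsto\lambda(a\,\cdot\,)$ is an isomorphism from $K_\D$ to $\Hom_{\chi_\D}(K_\D,\chi_\D)$.
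\end{theorem}

\begin{proof}
Given $a\neq0$, choose $f\in\Lambda$ with $\deg a+f\in\omega+NL$. By Lemma \ref{lead}, $\lambda(ab_f)\neq0$, so the map is injective.

By Gordan's lemma $\Lambda$ is a finite union of translates of $\Lambda\cap NL$. Induction on degree then shows that $K_\D$ is a finitely generated $\chi_\D$-module. So the map becomes bijective over the fraction field of $\chi_\D$. Every $\ell\in\Hom_{\chi_\D}(K_\D,\chi_\D)$ therefore satisfies $s\ell=\lambda(a\,\cdot\,)$ for some $a\in K_\D$ and some nonzero $s\in\chi_\D$. Keeping $s$ fixed, we show by induction on $\deg a$ that $\ell$ is in the image. If $a=0$ then $\ell=0$.

Otherwise let $h=\deg a-\deg s\in L$. Take any $f\in\Lambda$ with $h+f-\omega\in NL$. Lemma \ref{lead} applies to $ab_f$. Comparing leading terms in $s\,\ell(b_f)=\lambda(ab_f)$ shows that $\ell(b_f)\neq0$, that
\[h+f-\omega=\deg\ell(b_f)\in\Lambda,\]
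and that $\lc(s)$ divides $\lc(a)$ in $\D$. By Lemma \ref{facet}, $h\in\Lambda$. So there is $c\in\D$ for which $a-csb_h$ is zero or has smaller degree than $a$. The inductive hypothesis applies to $\ell-\lambda(cb_h\,\cdot\,)$.
\end{proof}

\begin{remark}\label{allroots}
Theorem \ref{open} holds at any root of unity $\zeta$. Let $m$ be the order of $\zeta^4$. Let $L'=L$ if the order of $\zeta$ is not divisible by four. Otherwise let $L'$ be the kernel of the map $L\to H_1(F_{g,0};\Z_2)$ given by the homology class of a diagram. Let $\chi$ be spanned by the $T(\alpha^m)$ with the coloring of $\alpha$ in $L'$. By \cite{FKL1,FKL2}, the center is $\chi[\partial_1,\ldots,\partial_p]$, and $\tr$ again fixes the central $T(\alpha)$ and kills the others. The lattice $L'$ has finite index and contains the peripheral colorings. So the three proofs above apply with $m$ in place of $N$ and $mL'$ in place of $NL$, the $m$th powers in Lemma \ref{lead} being those of diagrams with coloring in $L'$.
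\end{remark}

\begin{proposition}\label{cm}
If $F$ is noncompact, then $K$ is a maximal Cohen--Macaulay $\chi$-module. In particular $K$ is free at every smooth point of $X$.
\end{proposition}

\begin{proof}
Filter by weight. Then $\gr K$ has a basis $[f]$, $f\in\Lambda$, with $[f][f']$ a nonzero multiple of $[f+f']$. The $[f]$ with $f\in N\Lambda$ span the central subalgebra $\gr\chi$. Invert these elements. Then $\gr\chi$ becomes a commutative twisted group algebra of the free abelian group $NL$, hence isomorphic to $\C[NL]$. Over it, $\gr K$ becomes free with one homogeneous generator for each coset of $NL$ in $L$. So after rescaling the $[f]$, the ring $\gr\chi$ is $\C[N\Lambda]$ and the module $\gr K$ is $\C[\Lambda]$.

The monoid $\Lambda$ is normal, so $\C[\Lambda]$ is Cohen--Macaulay by Hochster's theorem \cite{Ho}. Thus $\gr K$ is free of finite rank over the polynomial ring on a homogeneous system of parameters of $\gr\chi$. Lifting the parameters and a homogeneous basis shows that $K$ is free of finite rank over a polynomial subring of $\chi$. This proves the first statement. The second follows from the Auslander--Buchsbaum formula.
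\end{proof}

\section{Reducible characters have small representations}

We use a sum over orientations. It is the passage from loop models to vertex models of Baxter, Kelland and Wu \cite{BKW}, carried out on a surface, and is related to Turaev's coproduct \cite{Tu} and to the maps of Neitzke and Yan \cite{NY}. On the torus it is the map of Frohman and Gelca \cite{FG}; see also \cite{QR}. We include a proof because of Remark \ref{counter}.

Suppose that $F$ is noncompact, or that $F$ is closed and $N$ divides $g-1$. Put $w=-\zeta^2$. Fix a nowhere zero vector field on $F$, or on $F$ minus a point in the closed case. Let $\rot(\gamma)$ be the total rotation number of an oriented system of curves $\gamma$ relative to this field. It is an isotopy invariant in the noncompact case, and an invariant modulo $2g-2$ in the closed case \cite{Ch}. In the latter case $w^{2g-2}=1$, so $w^{\rot(\gamma)}$ is always an invariant.

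Let $\mathbb{T}$ be the quantum torus with basis $Y_h$, $h\in H_1(F;\Z)$, and product $Y_hY_k=\zeta^{h\cdot k}Y_{h+k}$, where $h\cdot k$ is the intersection number. For a diagram $\alpha$ without crossings, put
\begin{equation}\label{psi}
\Psi(\alpha)=\sum_{o}w^{\rot(\alpha,o)}\,Y_{[\alpha,o]},
\end{equation}
where $o$ runs over all orientations of $\alpha$. A trivial component contributes the factor $w+w^{-1}=-\zeta^2-\zeta^{-2}$. So there is a linear map $\Psi:K\to\mathbb{T}$ given by \eqref{psi} on all diagrams without crossings.

\begin{lemma}
The map $\Psi$ is an algebra homomorphism.
\end{lemma}

\begin{proof}
Let $\alpha$ and $\beta$ be transverse simple diagrams, with $\alpha$ on top. Smooth the crossings in all ways, and apply \eqref{psi} to each state. Group the oriented states according to the orientation they induce on the edges of the graph $\alpha\cup\beta$. The states in one group are homologous. At each vertex two edges point in and two point out. So either both strands are oriented straight through, or the vertex is a source for one strand and a sink for the other.

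Draw a crossing with $\alpha$ horizontal and $\beta$ vertical. The smoothing with coefficient $\zeta$ joins north to west and south to east. At a source of $\alpha$ both smoothings are compatible with the orientation. The one with coefficient $\zeta$ makes two right turns, and the one with coefficient $\zeta^{-1}$ makes two left turns. Passing from the first to the second raises the rotation number by one. As $\zeta+\zeta^{-1}w=0$, a group in which $\alpha$ has a source contributes zero.

Sources and sinks alternate along each component of $\alpha$. So the remaining groups are those that come from orientations of $\alpha$ and $\beta$. Each consists of one state, the oriented smoothing, with coefficient $\zeta^{[\alpha]\cdot[\beta]}$ and rotation number $\rot(\alpha)+\rot(\beta)$. Their sum is $\Psi(\alpha)\Psi(\beta)$.
\end{proof}

\begin{proposition}\label{small}
Suppose that $F$ is noncompact, or closed with $N\mid g-1$. For every reducible $\phi$, the algebra $K_\phi$ has a module of dimension $N^g$.
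\end{proposition}

\begin{proof}
By Johnson \cite{J}, there is a function $\eta:H_1(F;\Z)\to\Z_2$ with $\eta(h+k)=\eta(h)+\eta(k)+h\cdot k$, such that $\eta([S])=\rot(S)+1$ for oriented simple closed curves $S$. Since $\zeta^{N^2}=-1$, the central elements $W_h=(-1)^{\eta(h)}Y_{Nh}$ satisfy $W_hW_k=W_{h+k}$. If $[S]=h$ and $\rot(S)=r$, then $w^N=-1$ gives
\[\Psi(T_N(S))=T_N(w^rY_h+w^{-r}Y_{-h})=-(W_h+W_{-h}).\]
The algebra $\mathbb{T}$ is the tensor product of a commutative Laurent polynomial ring and $g$ quantum tori with relation $UV=\zeta^2VU$, and $\zeta^2$ has order $N$. Scaled clock and shift matrices give, for any $\rho:H_1(F;\Z)\to\C^*$, a $\mathbb{T}$-module of dimension $N^g$ on which $W_h$ acts as $\rho(h)$. The $T_N(S)$ generate $\chi$, so $\chi$ acts on this module through the character of $\rho\oplus\rho^{-1}$.
\end{proof}

\begin{remark}\label{counter}
Let $F$ be closed of genus $g=N+1$. Then $N^g<N^{3g-3}=D$, so $K_\phi$ is not isomorphic to $M_D(\C)$ for any reducible $\phi$. This contradicts \cite[Theorem 1.2]{KK}. Likewise $F_{1,2}$ has $D=N^2$ and a module of dimension $N$ at every reducible character. This contradicts the statement in \cite{KK} that, for $g\geq1$, reducible noncentral unramified characters are fully Azumaya. We have not tried to locate the faulty step in that paper, and we use none of its new results.
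\end{remark}

\section{Frobenius specializations have free modules}

\subsection{An idempotent of rank one}

Fix a pants decomposition $S_1,\ldots,S_\kappa$ and a place $\phi$. For each $i$ choose a simple root $\sigma_i$ of $T_N(x)-\phi(T_N(S_i))$. One always exists: if the constant is $\pm2$ then, since $N$ is odd, $x=\pm2$ is a simple root. By Hensel's lemma, $\sigma_i$ determines a direct factor of $R[x]/(T_N(x)-T_N(S_i))$ isomorphic to $R$. Let $\epsilon_i(x)$ be its idempotent, and put
\[e=e_\sigma=\prod_i\epsilon_i(S_i)\in\hK.\]

\begin{lemma}\label{rankone}
The idempotent $e$ has rank one in every simple factor of $\hK\otimes_RQ$, and $e\hK e=\hZ e\cong\hZ$.
\end{lemma}

\begin{proof}
Write $\epsilon_i=c_0+\sum_{0<k<N}c_kT_k(x)$ with $c_k\in R$. On the free module $R[x]/(T_N(x)-T_N(S_i))$, multiplication by $\epsilon_i$ has trace one, and multiplication by $T_k(x)$ has trace zero for $0<k<N$. So $c_0=1/N$. Theorem \ref{center} now gives $\tr(e)=N^{-\kappa}=1/D$, which says that $e$ has rank one in each factor. Hence any $a\in e\hK e$ equals $ze$ for a unique $z\in\hZ\otimes_RQ$, and $z=D\tr(a)$ lies in $\hZ$.
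\end{proof}

\begin{proposition}\label{freemodule}
If $K_\phi$ is Frobenius, then $\hK e$ is a free $R$-module.
\end{proposition}

\begin{proof}
A bar denotes reduction modulo the maximal ideal of $R$. Let $\ell$ be a Frobenius form on $K_\phi$, and let $\nu$ be its Nakayama automorphism, so that $\ell(xy)=\ell(\nu(y)x)$. It fixes central elements. Lift $\nu(\bar e)$ to an idempotent $e'\in\hK$. The pairing $\ell(xy)$ restricts to perfect pairings
\begin{equation}\label{pairings}
\bar e'K_\phi\times K_\phi\bar e\to\C,\qquad \bar e'K_\phi\bar e\times\bar eK_\phi\bar e\to\C.
\end{equation}
By Lemma \ref{rankone}, $\dim\bar eK_\phi\bar e=N^p$. The second pairing and Nakayama's lemma show that $e'\hK e$ is generated over $R$ by $N^p$ elements.

We claim that $e'$ is nonzero in every simple factor of $\hK\otimes_RQ$. The components of $\tr(e')\in\hZ$ lie in $\{0,1/D,\ldots,1\}$. So the central idempotent $\epsilon$ of the factors where $e'$ vanishes is a polynomial in $\tr(e')$, and lies in $\hZ$. From $\epsilon e'=0$ we get $\nu(\bar\epsilon\bar e)=0$. The idempotent $\epsilon e$ therefore reduces to zero, so it is zero. Lemma \ref{rankone} gives $\epsilon=0$, proving the claim.

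It follows that $e'\hK e\otimes_RQ$ has dimension at least $N^p$ over each factor of $Q$. Since $e'\hK e$ has $N^p$ generators and $R$ is reduced, $e'\hK e$ is free.

Now let $0\neq y\in K_\phi\bar e$. By the first pairing in \eqref{pairings}, there is $x\in e'\hK$ with $\bar xy\neq0$. Compose left multiplication by $x$ with a suitable coordinate on the free module $e'\hK e$. The result is an $R$-linear map $\hK e\to R$ whose reduction does not kill $y$. The reductions of such maps thus span the dual of $K_\phi\bar e$, and we obtain a map $\hK e\to R^k$ whose reduction is bijective. By Nakayama's lemma it is onto, hence split, and hence has zero kernel.
\end{proof}

\subsection{Split places}

Call $\phi$ {\bf split} if there is a $\hK$-module $V$, free of finite rank $n>0$ over $R$, on which every $a\in\hK$ acts with trace $n\Tr(a)$. The set of split places is invariant under orientation preserving homeomorphisms of $F$.

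\begin{proposition}\label{nbhd}
If $K_\phi$ is Frobenius, then every place in some Zariski neighborhood of $\phi$ is split.
\end{proposition}

\begin{proof}
The ring $\mathcal{P}=\chi[x_1,\ldots,x_\kappa]/(T_N(x_i)-T_N(S_i))$ acts on $K$, with $x_i$ acting as right multiplication by $S_i$. The pairs $(\phi',\sigma')$, consisting of a place and a choice of simple roots, are the closed points of the open set on which $\operatorname{Spec}\mathcal{P}\to X$ is \'etale. At such a point the completion of $\mathcal{P}$ is that of $\chi$ at $\phi'$, and the completion of the $\mathcal{P}$-module $K$ is $\hK e_{\sigma'}$.

The locus where a finitely generated module is locally free is open, and \'etale maps are open. So by Proposition \ref{freemodule}, at every $\phi'$ in a neighborhood of $\phi$ some $V=\hK e_{\sigma'}$ is free. By Lemma \ref{rankone}, the left regular module of $\hK\otimes_RQ$ is a sum of $D$ copies of $V\otimes_RQ$. This gives the condition on traces.
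\end{proof}

\section{$K_N(F)$ is self-dual when $F$ is closed}

\subsection{Genus two}

The following statement agrees with \cite{KK}. We prove it by diagonalizing a curve in a four-holed sphere, as in the work of Takenov \cite{Ta} and Yu \cite{Y}.

\begin{proposition}\label{genustwo}
If $F$ is closed of genus two and $\phi$ is not central, then $K_\phi\cong M_{N^3}(\C)$.
\end{proposition}

\begin{proof}
Take a pants decomposition by three nonseparating curves $S_1,S_2,S_3$, so that each pair of pants is bounded by all three. Some reducible character has $\phi(T_N(S_i))\neq\pm2$ for $i=1,2,3$. By Theorem \ref{known} it suffices to treat that one. The $N^3$ idempotents $\bar e_\sigma$ are orthogonal with sum $1$, and $\bar e_\sigma K_\phi\bar e_\sigma=\C\bar e_\sigma$. So it suffices to show that they are all equivalent. By symmetry, it is enough to do this for fixed $\sigma_2=a$ and $\sigma_3=b$.

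Cut $F$ along $S_2$ and $S_3$. This gives a four-holed sphere, in which $x=S_1$ separates boundary curves $a_1,a_2$ from $a_3,a_4$. Its skein algebra commutes with $S_2$ and $S_3$. Multiplying by their spectral idempotents, we may treat the $a_i$ as scalars, with $\{a_1,a_2\}=\{a_3,a_4\}=\{a,b\}$. Put $q=\zeta^2$, $s=q+q^{-1}$, and
\begin{gather*}
P_x=a_1a_2+a_3a_4,\qquad P_y=a_1a_3+a_2a_4,\qquad P_z=a_1a_4+a_2a_3,\\
\Omega=a_1a_2a_3a_4+a_1^2+a_2^2+a_3^2+a_4^2.
\end{gather*}
By Bullock and Przytycki \cite{BP}, there are curves $y,z$ such that
\begin{equation}\label{comm}
qxy-q^{-1}yx=(q^2-q^{-2})z+(q-q^{-1})P_z,
\end{equation}
the two cyclic permutations of this relation in $x,y,z$ hold, and
\begin{equation}\label{cubic}
qxyz=q^2x^2+q^{-2}y^2+q^2z^2+qP_xx+q^{-1}P_yy+qP_zz+\Omega-s^2.
\end{equation}

The possible values of $\sigma_1$ are $\xi_j=u_j+u_j^{-1}$, where $u_j=q^{2j}u_0$, $j\in\Z_N$, and $u_0^{2N}\neq1$. Let $e_j$ be the corresponding idempotents. For $i\neq j$, the two commutation relations whose left sides involve $x$ give
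\begin{align*}
(q\xi_i-q^{-1}\xi_j)\,e_iye_j&=(q^2-q^{-2})\,e_ize_j,\\
(q\xi_j-q^{-1}\xi_i)\,e_ize_j&=(q^2-q^{-2})\,e_iye_j.
\end{align*}
So both $e_iye_j$ and $e_ize_j$ vanish unless $i=j\pm1$, and $e_{j\pm1}ze_j=qu_j^{\pm1}e_{j\pm1}ye_j$.

Fix $j$, and write $u=u_j$ and $\xi=\xi_j$. Define scalars by
\[e_jye_j=y_0e_j,\qquad e_jze_j=z_0e_j,\qquad e_jye_{j\pm1}ye_j=\beta^\pm e_j.\]
The $(j,j)$ entries of the same two relations are
\begin{equation}\label{diag}
P_z=\xi y_0-sz_0,\qquad P_y=\xi z_0-sy_0.
\end{equation}
Put $B^\pm=(q^2u^{\pm1}-q^{-2}u^{\mp1})\beta^\pm$. The $(j,j)$ entries of the third commutation relation and of \eqref{cubic}, simplified with \eqref{diag}, are
\begin{align*}
B^++B^-&=(q-q^{-1})(s\xi+P_x-y_0z_0),\\
uB^++u^{-1}B^-&=q^2\xi^2+q\xi P_x+\Omega-s^2-y_0^2-z_0^2+q^{-1}\xi y_0z_0.
\end{align*}
Let $v=qu$ and $t=v+v^{-1}$. Solving \eqref{diag} gives
\[y_0-q^{-1}uz_0=-\frac{q^{-1}(P_z+vP_y)}{v-v^{-1}},\qquad y_0-qu^{-1}z_0=\frac{q(P_z+v^{-1}P_y)}{v-v^{-1}}.\]
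Eliminating $B^-$, we obtain
\begin{align*}
(u-u^{-1})B^+&=t^2-4+tP_x+\Omega-(y_0-q^{-1}uz_0)(y_0-qu^{-1}z_0)\\
&=t^2-4+tP_x+\Omega+\frac{P_y^2+P_z^2+tP_yP_z}{t^2-4}\\
&=\frac{G(t;a_1,a_2)\,G(t;a_3,a_4)}{t^2-4},
\end{align*}
where $G(t;a,b)=t^2+abt+a^2+b^2-4$. No denominator vanishes, because $u^{2N}\neq1$.

In our case the two factors $G$ are equal. Write $a=\mu_1+\mu_1^{-1}$ and $b=\mu_2+\mu_2^{-1}$. Then $\beta^+$ can vanish only if $v$ is one of the four numbers $-\mu_1^{\pm1}\mu_2^{\pm1}$. As $j$ varies, $v$ takes $N$ distinct values with the same $N$th power. If two of them were among these four numbers, then one of $\mu_1^{2N}$, $\mu_2^{2N}$, $v^{2N}$ would equal $1$, contrary to the choice of $\phi$. So $\beta^+=0$ for at most one $j$. When $\beta^+\neq0$, the elements $e_jye_{j+1}$ and $e_{j+1}ye_j/\beta^+$ give an equivalence between $e_j$ and $e_{j+1}$. A cycle with one edge removed is connected, so all the $e_j$ are equivalent.
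\end{proof}

\subsection{Extending across the exceptional set}

\begin{lemma}\label{pantsfree}
If $F$ is closed and $g\geq2$, then $K$ is a free left module over the polynomial algebra $\C[S_1,\ldots,S_\kappa]$ of any pants decomposition.
\end{lemma}

\begin{proof}
Use Dehn--Thurston coordinates $(n,t)$ \cite{PH}. Here $n_i$ is the geometric intersection number with $S_i$, and $n$ is subject to a parity condition for each pair of pants. The twist $t_i$ is any integer if $n_i>0$, and any nonnegative integer if $n_i=0$. Filter $K$ by $\sum_in_i$.

If $n_i=0$, multiplication by $S_i$ raises $t_i$ by one. If $n_i>0$, stack $S_i$ over the diagram and smooth its $n_i$ crossings. The two uniform states change $t_i$ by $\pm1$ and have coefficients $\zeta^{\pm n_i}$. Every other state has two adjacent crossings smoothed oppositely. It therefore contains an arc that turns back at $S_i$, and has lower filtration.

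So the associated graded module is a direct sum over $n$ of modules $\bigotimes_iM_i$. If $n_i=0$ then $M_i=\C[S_i]$. If $n_i>0$ then $M_i=\C[\tau^{\pm1}]$, with $S_i$ acting as $\zeta^{n_i}\tau+\zeta^{-n_i}\tau^{-1}$, and this is free of rank two. The graded module is free, and hence so is $K$.
\end{proof}

\begin{theorem}\label{closed}
If $F$ is closed, then $K_\phi\cong M_D(\C)$ for all $\phi\notin\E(F)$, and $a\mapsto\lambda(a\,\cdot\,)$ is an isomorphism from $K$ to $\Hom_\chi(K,\chi)$.
\end{theorem}

\begin{proof}
For $g\geq2$ the first statement is Theorem \ref{known}(1) together with Proposition \ref{genustwo}. For the torus, \cite{FG} identifies $K$ with the invariants of the involution $Y_h\mapsto Y_{-h}$ of $\mathbb{T}$, and $\chi$ with the invariants in its center. The algebra $\mathbb{T}$ is free and Azumaya of degree $N$ over its center. At a noncentral place, $\mathbb{T}\otimes_\chi\C$ is a product of two copies of $M_N(\C)$ exchanged by the involution. So $K_\phi\cong M_N(\C)$.

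Thus off $\E(F)$ the module $K$ is locally free, and the pairing defined by $\lambda=\Tr$ is perfect. The map \eqref{dual} is therefore injective, with cokernel supported on $\E(F)$.

Next we find $u_1,u_2\in\chi$ that vanish on $\E(F)$ and form a regular sequence on $K$. They are $u_i=T_N(S_i)^2-4$ for suitable curves. If $g\geq3$, take two disjoint nonisotopic nontrivial separating curves. Their holonomy in a diagonal representation is trivial. If $g=2$, take any two curves of a pants decomposition. In both cases the sequence is regular by Lemma \ref{pantsfree}. If $g=1$, take a meridian and a longitude. Then the sequence is regular on $\mathbb{T}$, hence on its direct summand $K$.

Let $\ell\in\Hom_\chi(K,\chi)$. For large $k$ there are $a_i\in K$ with $u_i^k\ell=\lambda(a_i\,\cdot\,)$, and then $u_2^ka_1=u_1^ka_2$. The sequence $u_1^k,u_2^k$ is regular, so $a_1=u_1^ka$ for some $a\in K$. Hence $\ell=\lambda(a\,\cdot\,)$.
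\end{proof}

\section{The exceptional specializations are not Frobenius}

\begin{lemma}\label{retract}
Let $F_1$ be $F$ itself, or a compact connected subsurface of negative Euler characteristic, and let $r:F\to F_1$ be a retraction. Let $\phi_1\in X(F_1)$ be unramified, and suppose that $r^*\phi_1\in X(F)$ is split. Then every simple $K_N(F_1)_{\phi_1}$-module has dimension $D_1$, the value of $D$ for $F_1$.
\end{lemma}

\begin{proof}
The retraction carries homotopies in $F$ to homotopies in $F_1$. So nontrivial curves of $F_1$ stay nontrivial in $F$, and nonisotopic curves stay nonisotopic. The homomorphism $K_N(F_1)\to K_N(F)$ therefore sends $T(\alpha)$ to $T(\alpha)$. It maps $\chi(F_1)$ into $\chi(F)$ and commutes with $\Tr$. The map $r^*:X(F_1)\to X(F)$ induces a homomorphism $\chi(F)\to\chi(F_1)$ that is left inverse to this inclusion. It also induces a homomorphism $R\to R_1$ between the completions at $r^*\phi_1$ and $\phi_1$.

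Let $V$ be a module as in the definition of a split place, of rank $n$, and let $V_1=V\otimes_RR_1$. This is a free $R_1$-module on which $\hK_1=K_N(F_1)\otimes_{\chi(F_1)}R_1$ acts, the trace of $a$ being $n\Tr(a)$. Consider the $R_1$-linear maps
\[\hK_1\longrightarrow\End_{R_1}(V_1)\longrightarrow\Hom_{R_1}(\hK_1,R_1),\]
where the second sends $M$ to $b\mapsto\frac1n\operatorname{trace}(Mb)$. By \eqref{euler}, the composite sends $a$ to $\Tr(a\,\cdot\,)=\lambda(\Delta a\,\cdot\,)$. Since $\phi_1$ is unramified, $\Delta$ is a unit, so the composite is an isomorphism by Theorem \ref{open} or \ref{closed}. Thus $\hK_1$ is a direct summand of a free module, hence free, and $\Tr$ is a perfect pairing on it. Now apply Lemma \ref{separable}.
\end{proof}

\begin{theorem}\label{main}
Let $F$ be a finite type surface and $\phi$ a place. The following are equivalent.
\begin{enumerate}
\item $K_N(F)_\phi$ is a Frobenius algebra.
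\item $\lambda$ makes $K_N(F)_\phi$ a symmetric Frobenius algebra.
\item $K_N(F)$ is free at $\phi$, that is, $\dim K_N(F)_\phi=N^{\dim X(F)}$.
\item $\phi\notin\E(F)$.
\end{enumerate}
\end{theorem}

\begin{proof}
For closed $F$, (4) implies (3) by Theorem \ref{closed}. For noncompact $F$ this is Proposition \ref{cm}, because places outside $\E(F)$ are smooth: either $\phi$ is irreducible, or $F$ is $F_{0,3}$ or $F_{1,1}$ and $X=\C^3$. If $K$ is free at $\phi$, the isomorphism \eqref{dual} specializes to an isomorphism from $K_\phi$ to its dual. So (3) implies (2), which implies (1).

Suppose that $\phi\in\E(F)$ and that $K_\phi$ is Frobenius. By Proposition \ref{nbhd}, $\phi$ has a neighborhood $U$ consisting of split places. We reach a contradiction in each of three cases.

\emph{The surface is closed of genus one or two.} Every place is unramified, and Lemma \ref{retract} with $F_1=F$ contradicts Theorem \ref{known}(3).

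In the other two cases $\phi$ is reducible. So the preimage $U'$ of $U$ in the algebraic torus $\Hom(H_1(F;\Z),\C^*)$ is a nonempty open set.

\emph{The surface has $p\geq2$.} Every peripheral curve is nonzero in homology, so some $\rho\in U'$ has $\rho(\partial_i)\neq\pm1$ for all $i$. Its character is unramified and split. By Lemma \ref{retract} with $F_1=F$, the simple modules there have dimension $N^{3g-3+p}$. This exceeds $N^g$ because $2g+p\geq4$, contradicting Proposition \ref{small}.

\emph{The surface has $p=1$ and $g\geq2$, or $p=0$ and $g\geq3$.} Write $F=F_1\cup F_2$, where $F_1$ is a torus with two boundary circles and $F_2$ is connected of genus $g-2$. There is a retraction $r:F\to F_1$. Indeed, if $p=1$ then $F_2$ retracts to a graph containing its two boundary circles, and the inclusion of those circles in $F_1$ extends over the graph. If $p=0$, collapse $g-3$ handles of $F_2$ and fold the result onto $F_1$.

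Here $H_1(F;\Z)=\Z^{2g}$. A nonzero Laurent polynomial cannot vanish at all points of order $l$ in $(\C^*)^{2g}$ when $l$ is a large prime. So $U'$ contains a point $\rho$ of odd prime order $l$. Choose $\rho_1:H_1(F_1;\Z)\to\C^*$ of order $l$ that is nontrivial on one boundary circle of $F_1$, and hence on both. Its character $\phi_1$ is unramified. The homomorphism $\rho_1\circ r_*$ also has order $l$. The mapping class group acts on the points of order $l$ through $Sp_{2g}(\Z_l)$, and this action is transitive. Therefore $r^*\phi_1$ is split. By Lemma \ref{retract}, the simple $K_N(F_1)_{\phi_1}$-modules have dimension $N^2$. But Proposition \ref{small} provides a module of dimension $N$.
\end{proof}

\begin{corollary}\label{semisimple}
The following are equivalent: $\Tr$ is nondegenerate on $K_N(F)_\phi$; the algebra $K_N(F)_\phi$ is semisimple; $\phi$ is unramified and $\phi\notin\E(F)$. When they hold, $K_N(F)_\phi$ is a product of $N^p$ copies of $M_D(\C)$.
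\end{corollary}

\begin{proof}
By Theorem \ref{main}, each condition implies that $K$ is free at $\phi$ and that $\lambda$ is nondegenerate on $K_\phi$. Then $\Tr$ is a multiple of the trace of the regular representation, so the first two conditions are equivalent. By \eqref{euler}, the first holds exactly when $\Delta$ is invertible in $K_\phi$. Applying $\tr$ to an inverse shows that this happens exactly when $\Delta$ is invertible in $Z\otimes_\chi\C$, that is, when $\phi$ is unramified. The last statement is Lemma \ref{separable}.
\end{proof}

\begin{corollary}\label{azumaya}
Let $F$ be closed. If $g\neq2$, the Azumaya locus of $K_N(F)$ is the smooth locus of the character variety. If $g=2$, it is the set of noncentral characters.
\end{corollary}

\begin{proof}
The Azumaya locus is the set of $\phi$ with $K_\phi\cong M_D(\C)$. By Corollary \ref{semisimple} it is the complement of $\E(F)$.
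\end{proof}

\end{document}
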